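\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[Iterated commutators at the critical index]{Weak characterizations in several parameters and iterated commutators at the critical index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

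\begin{abstract}
The singular values of a nonzero iterated commutator of singular integrals on $\R^{n_1}\times\dots\times\R^{n_t}$ cannot decay faster than $(j^{-1}\log^{k-1}j)^{1/n}$, where $n\ge2$ is the largest of the dimensions and $k$ is the number of times it occurs. The functions attaining this rate are characterized by their mean oscillation on dyadic rectangles and by a Sobolev condition of dominating mixed smoothness, and a Weyl law is proved for all of them. A multi-parameter form of Frank's characterization of Sobolev spaces is obtained for $p\ge n$, and examples show that it fails for $p<n$.
\end{abstract}

\maketitle

\section{Introduction}

The weak-type characterizations of Sobolev spaces by mean oscillation grew out of a question about commutators. Let $T$ be a homogeneous singular integral on $\R^n$, $n\ge2$, and let $s_1\ge s_2\ge\dots$ be the singular values of $[T,b]$ on $L^2$. Janson and Wolff \cite{JW} showed that $\sum s_j^n=\infty$ unless $b$ is constant. Rochberg and Semmes \cite{RS} described the borderline behavior $s_j=O(j^{-1/n})$ in terms of the mean oscillation $O(b,Q)=\fint_Q|b-b_Q|$. Their space was identified as $\dot W^{1,n}(\R^n)$ by Connes, Sullivan and Teleman together with Semmes \cite[Appendix]{CST}; complete proofs are in \cite{LMSZ,Frank}. With $\cD$ denoting the dyadic cubes, the outcome is
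\begin{equation}\label{oneparameter}
\sup_j j^{1/n}s_j([T,b])\approx\sup_{\lambda>0}\lambda\,\#\{Q\in\cD:O(b,3Q)>\lambda\}^{1/n}\approx\|\nabla b\|_{L^n}.
\end{equation}
The limit of $j^{1/n}s_j$ was computed by Frank, Sukochev and Zanin \cite{FSZ}; see also \cite{Hytonen}. Frank \cite[Theorem 1]{Frank} extended a continuous form of the second equivalence to $\dot W^{1,p}$, $1<p<\infty$. Dafni and Shaabani \cite{DS} studied such quasi-norms by dyadic methods and asked for multi-parameter counterparts, giving one for the means of a function on rectangles \cite[Theorem 4.1]{DS}.

This paper determines what becomes of \eqref{oneparameter}, and of the asymptotic formula, in any number of parameters. On $X=\R^{n_1}\times\dots\times\R^{n_t}$ the relevant operator is the iterated commutator
\[
C_b=[T_1,[T_2,\dots,[T_t,b]\dots]],
\]
where $T_i$ acts in the variable $x_i\in\R^{n_i}$ and has a nonconstant symbol $\sigma_i$, smooth away from the origin and homogeneous of degree $0$. Cubes are replaced by rectangles $R=Q_1\times\dots\times Q_t$, with $Q_i$ a cube in $\R^{n_i}$. If $E_{Q_i}$ denotes averaging in $x_i$ over $Q_i$, we set
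\[
b^R:=\prod_{i=1}^t(I-E_{Q_i})b,\qquad O(b,R):=\fint_R|b^R|.
\]

Earlier work on $C_b$ has dealt with boundedness \cite{FL,LPPW} (see \cite{HTV} for a gap in the lower bounds, which are not used here) and with the Schatten classes $\cS^p$ of small Hankel operators on the polydisc \cite{PS,BP,LW}. The latter correspond to $n_1=\dots=n_t=1$, where commutators of finite rank exist and there is no critical index. For all other choices of the dimensions there is one. To our knowledge, the behavior at that index has not been described when $t\ge2$.

Suppose first that all the dimensions equal $n\ge2$. We prove (Theorem~\ref{main}) that for every locally integrable $b$,
\begin{equation}\label{equal}
\sup_j\Big(\frac{j}{\log^{t-1}(ej)}\Big)^{1/n}s_j(C_b)\approx\|\nabla_1\cdots\nabla_tb\|_{L^n(X)}.
\end{equation}
Both sides are comparable to a weak-type norm of $\{O(b,3R)\}$ over the dyadic rectangles. Whenever they are finite,
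\begin{equation}\label{weylequal}
\lim_{j\to\infty}\frac{j\,s_j(C_b)^n}{\log^{t-1}j}=\frac{1}{(t-1)!\,(n(2\pi)^n)^t}\int_X\int_{(S^{n-1})^t}\Big|\prod_{i=1}^t\big(\nabla\sigma_i(\omega_i)\cdot\nabla_i\big)b(x)\Big|^nd\omega\,dx.
\end{equation}
In particular, for $t\ge 2$ no nonzero $C_b$ belongs to the weak Schatten class $\cS^{n,\infty}$. For unequal dimensions, only the factors of largest dimension contribute logarithms and derivatives. The others contribute fractional smoothness, and the Weyl constant is nonlocal in those variables.

The main step in the upper bound, in Section~\ref{Embeddings}, is a weak-type inequality for means on rectangles with the exact power of the logarithm. It comes from counting the dyadic rectangles of a given measure in an open set by means of the Loomis--Whitney inequality. Section~\ref{Singular} passes from oscillations to singular values, following the idea of \cite{RS} but using wavelet matrices. The Weyl law is proved in Section~\ref{Weyl} by the scheme of Birman and Solomyak \cite{BS}: asymptotics on a dense class, followed by closure. Logarithmic asymptotics of this shape are known for tensor products of operators \cite{KNN} and for elliptic bisingular operators \cite{Battisti}. The converse, in Section~\ref{Reverse}, uses mollification as in \cite{CST,Frank}.

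Unlike in one parameter, the exponent $n$ is a threshold for the oscillation condition too. In Section~\ref{Continuous} we characterize the condition $\nabla_1\cdots\nabla_tf\in L^p$ for $p\ge n$, $p>1$. Section~\ref{Examples} shows that this characterization fails for $p<n$.

\section{Weak-type norms in several parameters}\label{Norms}

We order the factors so that $n=n_1=\dots=n_k$ and $n_i<n$ for $i>k$, and we assume $n\ge2$ until Section~\ref{Continuous}. Write $X=X'\times X''$, where $X'=(\R^n)^k$, and $\nabla'=\nabla_1\cdots\nabla_k$. A prime or double prime on an object refers to $X'$ or $X''$. Implicit constants depend on the dimensions and on the $\sigma_i$ unless stated otherwise.

The rectangular difference of $b$ is
\[
\Delta b(x,y):=\sum_{I\subset\{1,\dots,t\}}(-1)^{|I|}b(x_I,y_{I^c}),
\]
where $(x_I,y_{I^c})$ has $i$-th entry $x_i$ for $i\in I$ and $y_i$ otherwise. Thus $b^R(x)=(-1)^t\fint_R\Delta b(x,y)\,dy$. We call $b$ \emph{degenerate} if it is a sum of locally integrable functions, each independent of some $x_i$. By the last formula this is equivalent to $\Delta b=0$ almost everywhere. We put $3R=3Q_1\times\dots\times3Q_t$ and
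\[
O(b):=\{O(b,3R)\}_{R\text{ dyadic}}.
\]

Each $T_i$ is a multiple of the identity plus principal value convolution with a kernel $K_i\not\equiv0$, smooth away from $0$ and homogeneous of degree $-n_i$. For $f=\otimes f_i$ and $g=\otimes g_i$ with $f_i,g_i\in C_c^1(\R^{n_i})$, and any $b\in L^1_\loc(X)$, define
\begin{equation}\label{form}
\langle C_bf,g\rangle:=\int_Xb\;\bigotimes_{i=1}^t\Theta_i,\qquad\Theta_i:=f_i\,\overline{T_i^*g_i}-(T_if_i)\,\overline{g_i}.
\end{equation}
Each $\Theta_i$ is bounded, has integral zero and is supported in $\operatorname{supp}f_i\cup\operatorname{supp}g_i$. We say that $C_b$ is compact if this form, on the span of the tensor products of $C_c^\infty$ functions, is that of a compact operator on $L^2(X)$. For bounded $b$ the definition agrees with the usual one, and $C_b=0$ for degenerate $b$. If $K$ is a rectangle, then $1_KC_b1_K$ depends only on the values of $b$ in $K$. Where all $x_i\ne y_i$, the kernel of $C_b$ is $\Delta b(x,y)\prod_iK_i(x_i-y_i)$.

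For a function $v$ on $X''$ let
\[
\|v\|_B^n:=\int_{X''}\int_{X''}\frac{|\Delta v(x,y)|^n}{\prod_{i>k}|x_i-y_i|^{2n_i}}\,dx\,dy,
\]
which is a Sobolev--Slobodeckij seminorm of order $n_i/n$ in $x_i$. The space $\cW$ consists of all $b\in L^1_\loc(X)$ with $\nabla'b\in L^1_\loc(X)$ and
\[
\|b\|_\cW^n:=\int_{X'}\|\nabla'b(x',\cdot)\|_B^n\,dx'<\infty.
\]
If $k=t$, then $X''$ is a point and we set $\Delta v=C''_v=v$, so that $\|b\|_\cW=\|\nabla'b\|_{L^n}$.

For a compact operator $a$, let $s_j(a)$ be its singular values. For a family of numbers $a$, let $s_j(a)$ be the nonincreasing rearrangement of $|a|$. In both cases put
\[
\cN(\lambda,a):=\#\{j:s_j(a)>\lambda\},\qquad\|a\|_{(N)}:=s_1(a)+\dots+s_N(a).
\]
For operators, $\|A\|_{(N)}$ is the supremum of $\sum_{j\le N}|\langle Af_j,g_j\rangle|$ over pairs of orthonormal systems, and $s_{i+j-1}(A+A')\le s_i(A)+s_j(A')$; see \cite{Simon}. Now define
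\[
\rho_j:=\Big(\frac{\log^{k-1}(ej)}{j}\Big)^{1/n},\qquad\Phi(N):=N\log^{k-1}(e+N),
\]
\[
\|a\|_*:=\sup_N\frac{\|a\|_{(N)}}{N\rho_N},\qquad[a]_*:=\liminf_{N\to\infty}\frac{\|a\|_{(N)}}{N\rho_N}.
\]
The first of these is a complete norm. Since $\sum_{j\le N}\rho_j\lesssim N\rho_N$ and $\Phi^{-1}(j)\approx\rho_j^{-n}$,
\begin{equation}\label{three}
\|a\|_*\approx\sup_j\frac{s_j(a)}{\rho_j}\approx\inf\big\{L:\cN(\lambda,a)\le\Phi(L^n/\lambda^n)\text{ for all }\lambda>0\big\}.
\end{equation}
We will often use that $\sum\Phi(N_j)\le\Phi(\sum N_j)$, and that $C\Phi(N)\le\Phi(CN)$ for $C\ge1$.

Finally, for $\omega\in\Sph:=(S^{n-1})^k$, with surface measure $d\omega$, let
\[
\partial_\omega:=\prod_{i\le k}\big(\nabla\sigma_i(\omega_i)\cdot\nabla_i\big),\qquad c_{n,k}:=\frac1{(k-1)!\,(n(2\pi)^n)^k}.
\]

\begin{theorem}\label{main}
For $b\in L^1_\loc(X)$ the following are equivalent:
\begin{enumerate}
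\item[(i)] $b$ differs by a degenerate function from some $b_0\in\cW$;
\item[(ii)] $\|O(b)\|_*<\infty$;
\item[(iii)] $C_b$ is compact and $\|C_b\|_*<\infty$;
\item[(iv)] $C_b$ is compact and $[C_b]_*<\infty$.
\end{enumerate}
When they hold, $\|b_0\|_\cW\approx\|O(b)\|_*\approx\|C_b\|_*\approx[C_b]_*$ and
\begin{equation}\label{weyl}
\lim_{j\to\infty}\frac{j\,s_j(C_b)^n}{\log^{k-1}j}=c_{n,k}\int_{X'}\int_\Sph\big\|C''_{\partial_\omega b_0(x',\cdot)}\big\|_{\cS^n}^n\,d\omega\,dx'.
\end{equation}
\end{theorem}

For $k=t$ this gives \eqref{equal} and \eqref{weylequal}. If $[C_b]_*=0$, the theorem shows that $O(b,3R)=0$ for all dyadic $R$, so $\Delta b=0$. We thus obtain the multi-parameter form of the Janson--Wolff cut-off.

\begin{corollary}
If $C_b$ is compact and $s_j(C_b)=o(\rho_j)$, then $b$ is degenerate. In particular, if $k\ge2$ and $C_b\in\cS^{n,\infty}$, then $C_b=0$.
\end{corollary}

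The proof of Theorem~\ref{main} occupies the next four sections.

\section{Multi-parameter embeddings}\label{Embeddings}

We begin with means. The following is a scale-invariant counterpart of \cite[Theorem 4.1]{DS} in which all side lengths play the same role.

\begin{theorem}\label{means}
Let $1<p<\infty$ and $G\in L^p(X')$. Then for all $\lambda>0$,
\[
\#\Big\{R\subset X'\text{ dyadic}:|R|^{1/p}\fint_{3R}|G|>\lambda\Big\}\lesssim_p\Phi\big(\lambda^{-p}\|G\|_{L^p}^p\big).
\]
\end{theorem}

An open set contains rectangles of infinitely many shapes, so a maximal function estimate alone does not give this. We need to know how many shapes of a given measure can occur. Packing estimates of this kind also bear on the embedding of product Besov spaces in product BMO, for which see \cite{BP,LW}. We claim no priority for the count itself.

\begin{lemma}\label{count}
Let $\Omega\subset X'$ be open and of finite measure, and let $V>0$. The number of dyadic rectangles $R\subset\Omega$ with $|R|=V$ is at most $C\Phi(|\Omega|/V)$.
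\end{lemma}

\begin{proof}
For $k=1$ the cubes are disjoint, so let $k\ge2$. Let $\mu_i(x)$ be the measure of the section of $\Omega$ through $x$ in the $i$-th factor, and put $\mu=\mu_1\cdots\mu_k$. The function $\mu_i$ does not depend on $x_i$, and its integral in the other variables is $|\Omega|$. The Loomis--Whitney inequality \cite{LoomisWhitney} in its functional form states that $\int\prod_i F_i^{1/(k-1)}\le\prod_i(\int F_i)^{1/(k-1)}$ whenever $F_i\ge0$ is a function of the variables other than $x_i$. Hence
\begin{equation}\label{LW}
\int_\Omega\big(\mu/|\Omega|\big)^{1/(k-1)}\le|\Omega|.
\end{equation}

Suppose that $x\in R\subset\Omega$ and $|R|=V$. Then $|Q_i|\le\mu_i(x)$ for every $i$, and since $\prod|Q_i|=V$,
\[
\frac{V}{\mu(x)}\,\mu_i(x)\le|Q_i|\le\mu_i(x).
\]
So $|Q_i|$ can take at most $1+\log_2^+(\mu(x)/V)$ values. As $R$ is determined by $x$ and $|Q_1|,\dots,|Q_{k-1}|$, the number of our rectangles containing $x$ is at most
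\[
\Big(1+\log_2^+\frac{\mu(x)}V\Big)^{k-1}\lesssim\log^{k-1}\Big(e+\frac{|\Omega|}V\Big)+\Big(\frac{\mu(x)}{|\Omega|}\Big)^{1/(k-1)}.
\]
Integrate over $\Omega$, use \eqref{LW} and divide by $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{means}]
Let $M$ be the maximal operator over open rectangles. It is dominated by a composition of $k$ Hardy--Littlewood operators and is therefore bounded on $L^p$. A rectangle of measure $2^l$ that is being counted lies in $\Omega_l=\{MG>\lambda2^{-l/p}\}$. By Lemma~\ref{count} the total number is at most
\[
C\sum_{l\in\mathbb Z}\Phi(2^{-l}|\Omega_l|)\le C\Phi\Big(\sum_l2^{-l}|\Omega_l|\Big)\le C\Phi\big(2\lambda^{-p}\|MG\|_{L^p}^p\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{SobOsc}
If $b\in\cW$, then $\|O(b)\|_*\lesssim\|b\|_\cW$.
\end{corollary}

\begin{proof}
Start from $O(b,R)\le\fint_R\fint_R|\Delta b|$ and apply the inequality $\fint_Q\fint_Q|u(x)-u(y)|\lesssim\ell(Q)\fint_Q|\nabla u|$ in each of $x_1,\dots,x_k$. This gives, first for smooth $b$ and then by mollification,
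\begin{equation}\label{Poincare}
O(b,R'\times R'')\lesssim|R'|^{1/n}\fint_{R'}\Big(\fint_{R''}\fint_{R''}\big|\Delta\big(\nabla'b(x',\cdot)\big)\big|\Big)dx'.
\end{equation}
In $\R^d$ we have $\sum_{Q\in\cD}|Q|^{-2}1_{3Q}(x)1_{3Q}(y)\approx|x-y|^{-2d}$, and therefore
\begin{equation}\label{Besov}
\sum_{R''\text{ dyadic}}\fint_{3R''}\fint_{3R''}|\Delta v|^n\approx\|v\|_B^n.
\end{equation}
Let $G_{R''}(x')=\fint_{3R''}\fint_{3R''}|\Delta(\nabla'b(x',\cdot))|$. By Jensen's inequality and \eqref{Besov}, $\sum_{R''}\|G_{R''}\|_{L^n}^n\lesssim\|b\|_\cW^n$. Using \eqref{Poincare} on $3R$, and Theorem~\ref{means} with $p=n$ for each $R''$, we get
\[
\cN(\lambda,O(b))\lesssim\sum_{R''}\Phi\big(C\lambda^{-n}\|G_{R''}\|^n_{L^n}\big)\le\Phi\big(C'\lambda^{-n}\|b\|_\cW^n\big).
\]
The result follows from \eqref{three}.
\end{proof}

\section{From mean oscillation to singular values}\label{Singular}

\begin{theorem}\label{OscOp}
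Let $b\in L^1_\loc(X)$. If $\|O(b)\|_*<\infty$, then $C_b$ is compact and $\|C_b\|_*\lesssim\|O(b)\|_*$. Likewise, for $v\in L^1_\loc(X'')$,
\begin{equation}\label{upperB}
\|C_v''\|_{\cS^n}\lesssim\|O(v)\|_{\ell^n}\lesssim\|v\|_B.
\end{equation}
\end{theorem}

The proof estimates the matrix of $C_b$ in a wavelet basis. Put $M=2n+1$. For a dyadic cube $Q$ with center $c_Q$, let $Q^{(h)}$ be its $h$-th ancestor and $\beta_Q(x)=(1+|x-c_Q|/\ell(Q))^{-1}$. For a dyadic rectangle $S=\prod S_i$ and $h\in\mathbb N_0^t$, let $S^{(h)}=\prod S_i^{(h_i)}$ and
\[
o_S:=\sum_{h}2^{-\sum h_i(M-n_i)}O(b,3S^{(h)}).
\]
The map $S\mapsto S^{(h)}$ is $2^{\sum h_in_i}$-to-one and $M>2n_i$. The triangle inequality therefore gives
\begin{equation}\label{tails}
\|o\|_*\lesssim\|O(b)\|_*,\qquad\|o\|_{\ell^n}\lesssim\|O(b)\|_{\ell^n}.
\end{equation}

\begin{lemma}\label{molecule}
If $\theta_i$ has compact support and integral zero, and $|\theta_i|\le|S_i|^{-1}\beta_{S_i}^M$ for each $i$, then $|\int b\,\bigotimes\theta_i|\lesssim o_S$.
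\end{lemma}

\begin{proof}
Fix $i$ and let $U_h=3S_i^{(h)}$. Put $\eta_h=(\theta_i-\fint_{U_h}\theta_i)1_{U_h}$ and $\eta_{-1}=0$. Then $\theta_i$ is the finite sum of the functions $\theta_{i,h}=\eta_h-\eta_{h-1}$, each supported in $U_h$ and of integral zero. Since $\int_{U_h}\theta_i=-\int_{U_h^c}\theta_i$, the decay of $\theta_i$ gives $|\theta_{i,h}|\lesssim2^{-h(M-n_i)}|U_h|^{-1}$. In $\int b\bigotimes\theta_{i,h_i}$ we may replace $b$ by $b^{3S^{(h)}}$, and summing over $h$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{OscOp}]
In each factor $\R^{n_i}$ we use Daubechies wavelets \cite{Daubechies}. These are real functions $\psi^e\in C_c^{2M}$, $e\in\{0,1\}^{n_i}$, whose moments up to order $2M$ vanish when $e\ne0$. For each $J$, their $L^2$-normalized copies
\[
\psi^0_Q,\quad\ell(Q)=2^J,\qquad\text{and}\qquad\psi_Q^e,\quad e\ne0,\ \ell(Q)\le2^J,
\]
form an orthonormal basis. Fix $J$ and retain only the basis functions whose support meets $B(0,2^J)$. These are all supported in a ball $B^*=B(0,C2^J)$, and on that ball
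\begin{equation}\label{decay}
|\psi_Q^e|+|T_i\psi_Q^e|+|T_i^*\psi^e_Q|\lesssim|Q|^{-1/2}\beta_Q^{2M}.
\end{equation}
For $e\ne0$ this follows from the vanishing moments and the smoothness of $K_i$. For $e=0$ it holds because $\beta_Q\approx1$ on $B^*$. Let $\mathbf A$ be the matrix of the form \eqref{form} in the tensor products $\psi_R^e$ of the retained functions.

Consider the entry in row $(R,e)$ and column $(\tilde R,\tilde e)$. Let $I=\{i:\ell(Q_i)\le\ell(\tilde Q_i)\}$, and put $S_i=Q_i$ for $i\in I$ and $S_i=\tilde Q_i$ otherwise. The other cube of the pair has the form
\[
L_i=S_i^{(a_i)}+2^{a_i}\ell(S_i)\kappa_i,\qquad a_i\ge0,\quad\kappa_i\in\mathbb Z^{n_i}.
\]
We call $\gamma=(e,\tilde e,I,a,\kappa)$ the type of the entry, and set $\nu=2^{\sum a_in_i}$. An entry is determined by its type and by $S$. Since $\beta_{S_i}\beta_{L_i}\lesssim(1+|\kappa_i|)^{-1}$, the bound \eqref{decay} gives
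\[
|\Theta_i|\lesssim2^{-a_in_i/2}(1+|\kappa_i|)^{-M}|S_i|^{-1}\beta_{S_i}^M.
\]
By Lemma~\ref{molecule}, the entry is at most a constant times
\begin{equation}\label{entry}
\nu^{-1/2}\prod_i(1+|\kappa_i|)^{-M}\;o_S.
\end{equation}

For a fixed type and a family $c=\{c_S\}$, let $U_\gamma c$ be the matrix with $c_S$ in the position determined by $\gamma$ and $S$, and zeros elsewhere. The rectangle $S^{(a)}$ can be recovered from the row index alone, and also from the column index alone. So $U_\gamma c$ is a direct sum of blocks indexed by $S^{(a)}$, each with at most $\nu$ nonzero entries. Bounding each block by its Hilbert--Schmidt norm and using H\"older's inequality, we obtain
\[
\|U_\gamma c\|_{\cS^q}\le\nu^{\frac12-\frac1q}\|c\|_{\ell^q}\quad(2\le q<\infty).
\]
Also $\|U_\gamma c\|_{\cS^1}\le\|c\|_{\ell^1}$. Given $N$, write $c=c^0+c^1$, where $c^0$ consists of the $N$ largest terms. Since $\sum_{j>N}\rho_j^{2n}\lesssim N\rho_N^{2n}$,
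\[
\|U_\gamma c\|_{(N)}\le\|c^0\|_{\ell^1}+N^{1-\frac1{2n}}\nu^{\frac12-\frac1{2n}}\|c^1\|_{\ell^{2n}}\lesssim\nu^{\frac12-\frac1{2n}}N\rho_N\|c\|_*.
\]
Combining this with \eqref{entry} and \eqref{tails}, and summing over the types,
\[
\|\mathbf A\|_*\lesssim\sum_\gamma\nu^{-\frac1{2n}}\prod_i(1+|\kappa_i|)^{-M}\|o\|_*\lesssim\|O(b)\|_*,
\]
uniformly in $J$.

If $f_i\in C_c^\infty(B(0,2^J))$, its wavelet expansion involves only retained functions and converges in $C^1$. So $\mathbf A$ represents the form \eqref{form} on tensor products of such functions. Letting $J\to\infty$, we see that the form is bounded on $L^2$. It also satisfies $\sum_{j\le N}|\langle C_bf_j,g_j\rangle|\lesssim N\rho_N\|O(b)\|_*$ for all orthonormal systems. As $\rho_N\to0$, the operator is compact, and the first assertion follows.

The same argument on $X''$, with $q=n$, gives the first inequality in \eqref{upperB}. The second follows from \eqref{Besov}.
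\end{proof}

\section{Weyl's law}\label{Weyl}

For use in Section~\ref{Reverse}, we prove \eqref{weyl} with cut-offs. Let $\chi=\chi'\otimes\chi''$ be real, where $\chi''\in L^\infty(X'')$, and $\chi'$ is either identically $1$ or continuous and vanishing at infinity. Set
\[
\Lambda_\chi(b):=c_{n,k}\int_{X'}\int_\Sph\big\|\chi'(x')^2\,\chi''C''_{\partial_\omega b(x',\cdot)}\chi''\big\|_{\cS^n}^n\,d\omega\,dx'.
\]
By \eqref{upperB}, $\Lambda_\chi^{1/n}$ is a continuous seminorm on $\cW$.

\begin{theorem}\label{localweyl}
If $b\in\cW$, then $\lim_js_j(\chi C_b\chi)/\rho_j=\Lambda_\chi(b)^{1/n}$.
\end{theorem}

Three lemmas are needed. The first two reduce the theorem to the third.

\begin{lemma}\label{closure}
{\rm(a)} Suppose that $\|A_l-A\|_*\to0$, that $\lim_js_j(A_l)/\rho_j=\gamma_l$ for each $l$, and that $\gamma_l\to\gamma$. Then $\lim_js_j(A)/\rho_j=\gamma$.

{\rm(b)} $\|A\otimes A'\|_*\lesssim\|A\|_*\|A'\|_{\cS^n}$.
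\end{lemma}

\begin{proof}
(a) Let $0<\delta<1$, and let $\gamma^+$ and $\gamma^-$ be the upper and lower limits of $s_j(A)/\rho_j$. Apply the inequality for $s_{i+j-1}$ of a sum with $i$ and $j$ in the asymptotic proportion $1-\delta$ to $\delta$. This gives
\[
\gamma^+\le(1-\delta)^{-1/n}\gamma_l+\delta^{-1/n}\|A-A_l\|_*,\qquad\gamma_l\le(1-\delta)^{-1/n}\gamma^-+\delta^{-1/n}\|A-A_l\|_*.
\]
Let $l\to\infty$ and then $\delta\to0$.

(b) We have $\cN(\lambda,A\otimes A')=\sum_j\cN(\lambda/s_j(A'),A)$. Now use \eqref{three} and the superadditivity of $\Phi$.
\end{proof}

\begin{lemma}\label{density}
Finite sums of functions $u(x')v(x'')$, with $\hat u\in C_c^\infty(X')$ and $v\in C_c^\infty(X'')$, are dense in $\cW$.
\end{lemma}

\begin{proof}
For $h\in X''$ put $G_h(x)=\Delta(\nabla'b(x',\cdot))(x'',x''+h)$, so that
\[
\|b\|_\cW^n=\int\|G_h\|^n_{L^n(X)}\prod_{i>k}|h_i|^{-2n_i}\,dh.
\]
If $b$ lies in the inhomogeneous Sobolev space $W^{t,n}(X)$, then $\|G_h\|_{L^n}\lesssim\|b\|_{W^{t,n}}\prod_{i>k}\min(1,|h_i|)$. Since $n_i<n$ for $i>k$, it follows that $\|b\|_\cW\lesssim\|b\|_{W^{t,n}}$. The sums in question are dense in $W^{t,n}$, so it suffices to approximate $b\in\cW$ by elements of $W^{t,n}$.

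Let $\varphi_{i,r}$ be a standard mollifier on $\R^{n_i}$ at scale $r$, and let $\theta_\eps=\bigotimes_{i=1}^t(\varphi_{i,\eps}-\varphi_{i,1/\eps})$. Since $1<n<\infty$, we have $\theta_\eps*G_h\to G_h$ in $L^n$ as $\eps\to0$, with $\|\theta_\eps*G_h\|_{L^n}\le2^t\|G_h\|_{L^n}$. Thus $\theta_\eps*b\to b$ in $\cW$ by dominated convergence.

Now fix $\eps$, and a cube $K$ centered at $0$ containing the support of $\theta_\eps$. Every derivative of $\theta_\eps$ has integral zero in each variable $x_i$, so $|\partial^\alpha(\theta_\eps*b)(x)|\le C_{\alpha,\eps}O(b,x+K)$. By \eqref{Poincare} and Jensen's inequality, the right-hand side belongs to $L^n(dx)$.
\end{proof}

\begin{lemma}\label{model}
Let $u$ be a function on $X'$ with values in the $d\times d$ matrices and with $\hat u\in C_c^\infty$. Let $\chi$ be a real function on $X'$ with $\chi\equiv1$ or $\hat\chi\in C_c^\infty$. Then the operator $A=\chi C_u'\chi$ on $L^2(X';\C^d)$ satisfies
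\[
\lim_j\frac{s_j(A)^n}{\rho_j^n}=\Gamma:=c_{n,k}\int_{X'}\int_\Sph\|\chi(x)^2\partial_\omega u(x)\|^n_{\cS^n}\,d\omega\,dx.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $u$ and $\chi$. Put $\Psi(\lambda)=\lambda^{-n}\log^{k-1}(\lambda^{-n})$. Since $\Psi(a\rho_j)/j\to a^{-n}$ for every $a>0$, it is enough to show that $\cN(\lambda,A)/\Psi(\lambda)\to\Gamma$ as $\lambda\to0$.

\smallskip\noindent
Step 1: the kernel. Let $w(\xi)=\prod_{i\le k}\max(1,|\xi_i|)$. In polar coordinates, with $|\xi_i|^n$ as radial variables, one finds
\begin{equation}\label{volume}
|\{w\le\tau\}|\sim\frac{|\Sph|}{(k-1)!\,n^k}\,\tau^n\log^{k-1}(\tau^n),\qquad\tau\to\infty.
\end{equation}
For fixed $L$, the part of this set where $\min_i|\xi_i|<L$ has measure of lower order.

On the Fourier side, $C'_u$ has kernel
\[
(2\pi)^{-nk}\,\hat u(\xi-\eta)\prod_{i\le k}\big(\sigma_i(\xi_i)-\sigma_i(\eta_i)\big),
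\]
and multiplication by $\chi$ moves frequencies by a bounded amount. Hence the kernel $a(\xi,\eta)$ of $A$ vanishes for $|\xi-\eta|$ larger than some $d_0$, and $|a(\xi,\eta)|\lesssim w(\eta)^{-1}$. Suppose that $\xi$ and $\eta$ are at bounded distance from a point $\zeta$ with $\min_i|\zeta_i|\ge L$, where $L$ is large. Taylor's formula for $\sigma_i$ at $\zeta_i$ then gives
\begin{equation}\label{symbol}
a(\xi,\eta)=(2\pi)^{-nk}\,\widehat{p_\zeta}(\xi-\eta)+O\big(L^{-1}w(\zeta)^{-1}\big),\qquad p_\zeta:=\frac{(-\mathrm i)^k}{w(\zeta)}\,\chi^2\partial_\omega u,
\end{equation}
where $\omega_i=\zeta_i/|\zeta_i|$.

\smallskip\noindent
Step 2: low frequencies. Fix $0<\eps<1$, and let $P$ be the Fourier projection onto $\{\lambda w>\eps\}$. Let $\Xi$ be a cube of fixed size centered at $\zeta$, with Fourier projection $P_\Xi$. Replacing each $T_i$ by $T_i-\sigma_i(\zeta_i)$ does not change $C'_u$. Within bounded distance of $\zeta_i$, the new symbol is $O(1/\max(1,|\zeta_i|))$. Expanding the commutators, we get
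\[
\|C'_uP_\Xi\|_{\cS^1}\lesssim w(\zeta)^{-1}\|uP_\Xi\|_{\cS^1}.
\]
The last norm is independent of $\zeta$. It is finite, because $u\,\varphi(D)$ has a Schwartz kernel for $\varphi\in C_c^\infty$. Enlarging $\Xi$ to allow for the factor $\chi$, we find $\|AP_\Xi\|_{\cS^1}\lesssim w(\zeta)^{-1}$. Now sum over the unit cubes that meet $\{\lambda w\le\eps\}$. By \eqref{volume}, and because $n>1$, we have for small $\lambda$
\begin{equation}\label{low}
\|A(I-P)\|_{\cS^1}\lesssim\int_{w\le C\eps/\lambda}\frac{d\xi}{w}\lesssim\eps^{n-1}\lambda\Psi(\lambda),
\end{equation}
with constants independent of $\eps$.

\smallskip\noindent
Step 3: moments. Let $q>n/2$ be an integer. Constants in this step may also depend on $\eps$ and $q$. The trace of $(PA^*AP)^q$ is an absolutely convergent cyclic integral of $2q$ kernels. Call one of the variables on which $P$ acts $\zeta$, and let $H(\zeta)$ be the integral over the remaining variables. These all lie within distance $2qd_0$ of $\zeta$. So $|H(\zeta)|\lesssim w(\zeta)^{-2q}$, and $H(\zeta)=0$ unless $\lambda w(\zeta)>\eps$.

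If $\min_i|\zeta_i|\ge L$ and $\lambda w(\zeta)>\eps(1+C/L)$, then the symbol of $P$ equals $1$ at all the points involved. In that case \eqref{symbol} and the convolution theorem give
\[
H(\zeta)=(2\pi)^{-nk}\int_{X'}\operatorname{tr}\,(p_\zeta^*p_\zeta)^q\,dx+O\big(L^{-1}w(\zeta)^{-2q}\big).
\]
We integrate in $\zeta$ using \eqref{volume} and integration by parts. To $\lambda^{-2q}\Psi(\lambda)^{-1}\int H$, the region $\min_i|\zeta_i|<L$ contributes $o(1)$ as $\lambda\to0$. The layer $\eps<\lambda w\le\eps(1+C/L)$ and the error term contribute $O(1/L)+o(1)$. Since $L$ is arbitrary,
\begin{equation}\label{moments}
\lim_{\lambda\to0}\frac1{\Psi(\lambda)}\sum_j\Big(\frac{s_j(AP)}\lambda\Big)^{2q}=c_{n,k}\int_{X'}\int_\Sph\sum_{l=1}^d\int_\eps^\infty\Big(\frac{\alpha_l(x,\omega)}s\Big)^{2q}d(s^n)\,d\omega\,dx,
\end{equation}
where the $\alpha_l(x,\omega)$ are the singular values of $\chi(x)^2\partial_\omega u(x)$.

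\smallskip\noindent
Step 4: conclusion. By Schur's test, $\|AP\|\lesssim\lambda/\eps$. So the quantities raised to the power $2q$ in \eqref{moments} all lie in a fixed bounded interval. By the Weierstrass theorem, \eqref{moments} remains true when $z^{2q}$ is replaced by any continuous function of $z\ge0$ that vanishes near $0$. The limiting distribution has no atoms in $(0,\infty)$, so for every $\theta>0$,
\[
\lim_{\lambda\to0}\frac{\cN(\theta\lambda,AP)}{\Psi(\lambda)}=c_{n,k}\int_{X'}\int_\Sph\sum_l\big(\theta^{-n}\alpha_l^n-\eps^n\big)_+\,d\omega\,dx.
\]
The right-hand side tends to $\theta^{-n}\Gamma$ as $\eps\to0$. Finally, for $0<\delta<1$,
\[
\cN(\lambda,AP)\le\cN(\lambda,A)\le\cN((1-\delta)\lambda,AP)+\frac{\|A(I-P)\|_{\cS^1}}{\delta\lambda}.
\]
Divide by $\Psi(\lambda)$, use \eqref{low}, and let $\lambda$, $\eps$ and $\delta$ tend to $0$ in this order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{localweyl}]
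By Corollary~\ref{SobOsc} and Theorem~\ref{OscOp}, $\|C_b\|_*\lesssim\|b\|_\cW$. In view of Lemmas~\ref{closure}(a) and~\ref{density}, we may therefore assume that $b=\sum_\alpha u_\alpha\otimes v_\alpha$ as in Lemma~\ref{density}. By uniform approximation, we may also assume that $\chi'\equiv1$ or $\widehat{\chi'}\in C_c^\infty$. Then
\[
\chi C_b\chi=\sum_\alpha(\chi'C'_{u_\alpha}\chi')\otimes B_\alpha,\qquad B_\alpha:=\chi''C''_{v_\alpha}\chi''\in\cS^n.
\]
Let $\Pi_l$ be finite rank orthogonal projections increasing to the identity of $L^2(X'')$. Then $\Pi_lB_\alpha\Pi_l\to B_\alpha$ in $\cS^n$. Replacing $B_\alpha$ by $\Pi_lB_\alpha\Pi_l$ gives the operator of Lemma~\ref{model} with $u=\sum_\alpha u_\alpha\Pi_lB_\alpha\Pi_l$. These operators converge to $\chi C_b\chi$ in $\|\cdot\|_*$ by Lemma~\ref{closure}(b), and their constants $\Gamma$ converge to $\Lambda_\chi(b)$. Lemma~\ref{closure}(a) finishes the proof.
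\end{proof}

\section{Reverse inclusions}\label{Reverse}

It remains to recover the smoothness of $b$ from $C_b$.

\begin{theorem}\label{converse}
If $C_b$ is compact and $[C_b]_*<\infty$, then $b$ differs by a degenerate function from some $b_0\in\cW$ with $\|b_0\|_\cW\lesssim[C_b]_*$.
\end{theorem}

We first show that the Weyl constant controls the norm of $\cW$. The next lemma and \eqref{upperB} are product forms of the Janson--Wolff theorem \cite{JW}. The device of expanding $1/K_i$ is due to Janson \cite{Janson}.

\begin{lemma}\label{lowerB}
If $v$ is continuous on $X''$, then $\|v\|_B\lesssim\sup_K\|1_KC_v''1_K\|_{\cS^n}$, where $K$ ranges over rectangles.
\end{lemma}

\begin{proof}
There is nothing to prove if $k=t$. Otherwise, let $\mathcal T$ be the family of tripled dyadic rectangles in $X''$. For each $i>k$, the kernel $K_i$ has no zeros in some open cone. Choose $z_i$ so that $-z_i+[-1,1]^{n_i}$ lies in that cone. For $R=\prod Q_i\in\mathcal T$ put $R^\dagger=\prod(Q_i+\ell(Q_i)z_i)$.

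On $R\times R^\dagger$ we have $|x_i-y_i|\approx\ell(Q_i)$, so these sets have bounded overlap. For any finite subfamily of $\mathcal T$, the map $A\mapsto\bigoplus_R1_RA1_{R^\dagger}$ is thus uniformly bounded on $\cS^2$, and it is a contraction in operator norm. By interpolation of Schatten classes \cite{Simon},
\begin{equation}\label{blocks}
\sum_{R\in\mathcal T}\|1_RC''_v1_{R^\dagger}\|^n\lesssim\sup_K\|1_KC_v''1_K\|_{\cS^n}^n.
\end{equation}

On $R\times R^\dagger$, the function $|R|^{-1}\prod_i K_i(x_i-y_i)^{-1}$ is a rescaling of a fixed smooth function. By Fourier series it equals $\sum_l a_le_l(x)\tilde e_l(y)$, with $|e_l|=|\tilde e_l|=1$ and $\sum|a_l|\lesssim1$. Hence the operator with kernel $|R|^{-1}\Delta v(x,y)1_R(x)1_{R^\dagger}(y)$ has norm at most $C\|1_RC''_v1_{R^\dagger}\|$. Apply this operator to $1_{R^\dagger}$ and pair with $v^R1_R$. The latter has integral zero in each variable, so the result is $\pm\int_R|v^R|^2$. It follows that
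\begin{equation}\label{test}
O(v,R)\le\Big(\fint_R|v^R|^2\Big)^{1/2}\lesssim\|1_RC''_v1_{R^\dagger}\|.
\end{equation}

Bisecting a tripled dyadic cube gives tripled dyadic cubes, and each of these arises from exactly one parent (see \cite[Section 3]{LN}). On $R\in\mathcal T$, expand $v^R$ in product martingale differences. The term belonging to a descendant $S\in\mathcal T$ is bounded by $C\,O(v,S)1_S$. Group the terms according to the numbers $a_i$ of generations between $S_i$ and $Q_i$. Minkowski's inequality gives
\[
\Big(\sum_{R\in\mathcal T}\fint_R|v^R|^n\Big)^{1/n}\lesssim\sum_a2^{-\sum a_in_i/n}\Big(\sum_{S\in\mathcal T}O(v,S)^n\Big)^{1/n}\lesssim\|O(v)\|_{\ell^n}.
\]
Since $\Delta v=\Delta v^R$, the left-hand side dominates $\|v\|_B$ by \eqref{Besov}. Now use \eqref{test} and \eqref{blocks}.
\end{proof}

\begin{lemma}\label{nondeg}
For $F\in(\C^n)^{\otimes k}$ we have $\int_\Sph|F\cdot\bigotimes_i\nabla\sigma_i(\omega_i)|^nd\omega\approx|F|^n$.
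\end{lemma}

\begin{proof}
It suffices to show that, for each $i\le k$, the components of $\nabla\sigma_i$ are linearly independent on the sphere. Their tensor products are then independent on $\Sph$, and all norms on $(\C^n)^{\otimes k}$ are equivalent. Suppose $a\cdot\nabla\sigma_i=0$ on the sphere, with $0\ne a\in\C^n$. By homogeneity this holds away from the origin, and since $n\ge2$ it also holds in the sense of distributions on $\R^n$. Thus $(a\cdot z)K_i(z)=0$ for $z\ne0$. This forces $K_i\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $u=b*\varphi_\eps$, where $\varphi_\eps\ge0$ is a standard mollifier on $X$. By \eqref{form}, $C_u$ is an average of conjugates of $C_b$ by translations. So $C_u$ is compact and $\|C_u\|_{(N)}\le\|C_b\|_{(N)}$ for all $N$.

Fix an open rectangle $K=K'\times K''$ and a function $\tilde u\in C_c^\infty(X)$ equal to $u$ on $K$. Take $\chi'\in C_c(K')$ with $0\le\chi'\le1$, and $\chi''=1_{K''}$. Then $\chi C_u\chi=\chi C_{\tilde u}\chi$, so
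\[
Ns_N(\chi C_{\tilde u}\chi)\le\|C_b\|_{(N)}.
\]
Theorem~\ref{localweyl} gives $\Lambda_\chi(\tilde u)\le[C_b]_*^n$, and the left-hand side involves only the values of $u$ on $K$. Let $\chi'$ increase to $1_{K'}$ and $K$ increase to $X$. By monotone convergence and Lemma~\ref{lowerB},
\[
\int_{X'}\int_\Sph\|\partial_\omega u(x',\cdot)\|_B^n\,d\omega\,dx'\lesssim[C_b]_*^n.
\]
Applying Lemma~\ref{nondeg} pointwise to $F=\Delta(\nabla'u(x',\cdot))(x'',y'')$, we get $\|u\|_\cW\lesssim[C_b]_*$, uniformly in $\eps$.

Write $\Delta''b(x',x'',y'')=\Delta(b(x',\cdot))(x'',y'')$. We have shown that $\nabla'\Delta''(b*\varphi_\eps)$ is bounded in $L^n$ with the weight $\prod_{i>k}|x_i-y_i|^{-2n_i}$. This weight is locally bounded below, and $\Delta''(b*\varphi_\eps)\to\Delta''b$ in $L^1_\loc$. By weak compactness, the distribution $\nabla'\Delta''b$ is a function in the same weighted space, with norm at most $C[C_b]_*$. Fix a rectangle $R''\subset X''$ and put
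\[
b_0(x):=(-1)^{t-k}\fint_{R''}\Delta''b(x',x'',y'')\,dy''.
\]
Then $b-b_0$ is degenerate, $\nabla'b_0\in L^n_\loc$, and $\Delta''b_0=\Delta''b$. Hence $\|b_0\|_\cW\lesssim[C_b]_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding a degenerate function changes neither $O(b)$ nor $C_b$. Corollary~\ref{SobOsc}, Theorem~\ref{OscOp} and Theorem~\ref{converse} give the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i), while (iii)$\Rightarrow$(iv) is trivial. Two choices of $b_0$ have the same $\nabla'\Delta''b_0$, so the same results give
\[
[C_b]_*\le\|C_b\|_*\lesssim\|O(b)\|_*\lesssim\|b_0\|_\cW\lesssim[C_b]_*.
\]
Formula \eqref{weyl} is Theorem~\ref{localweyl} with $\chi\equiv1$.
\end{proof}

\section{Weak quasi-norms in the continuous setting}\label{Continuous}

We now turn to other exponents. In this section all the dimensions equal $n$, so $k=t$, and $n=1$ is allowed. For $x\in X$ and $r\in(0,\infty)^t$, define in analogy with \cite{Frank}
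\[
m(f)(x,r):=O\Big(f,\prod_iB(x_i,r_i)\Big),\qquad d\nu_p:=\prod_i\frac{dx_i\,dr_i}{r_i^{p+1}},
\]
where the oscillation on a product of balls is defined as on a rectangle. For $U\subset X\times(0,\infty)^t$ let
\[
\|f\|_{p,U}:=\inf\big\{L:\nu_p(U\cap\{m(f)>\lambda\})\le\Phi(L^p/\lambda^p)\text{ for all }\lambda>0\big\}.
\]

\begin{theorem}\label{frank}
Let $1<p<\infty$, $p\ge n$, and $U=\{(x,r):r_1\cdots r_t\le1\}$. For $f\in L^1_\loc(X)$, we have $\|f\|_{p,U}<\infty$ if and only if $\nabla_1\cdots\nabla_tf\in L^p(X)$, and
\[
\|f\|_{p,U}\approx_p\|\nabla_1\cdots\nabla_tf\|_{L^p}.
\]
If $p=n$, the same holds with $U=X\times(0,\infty)^t$.
\end{theorem}

\begin{proof}
Suppose $G=|\nabla'f|\in L^p$. The boxes $R\times\prod_i(\ell(Q_i)/2,\ell(Q_i)]$, with $R$ dyadic, tile $X\times(0,\infty)^t$ and have $\nu_p$-measure comparable to $|R|^{1-p/n}$. For $(x,r)$ in such a box, the product of balls lies in $3R$ and has comparable measure. By \eqref{Poincare}, which also holds for $n=1$,
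\[
m(f)(x,r)\lesssim O(f,3R)\lesssim|R|^{1/n}\fint_{3R}G.
\]
If the box meets $\{m(f)>\lambda\}$ and $|R|=2^l$, then $R$ lies in $\Omega_l=\{MG>c\lambda2^{-l/n}\}$, where $M$ is the maximal operator used in the proof of Theorem~\ref{means}. If the box meets $U$, then $l\le nt$. Lemma~\ref{count} gives
\[
\nu_p(U\cap\{m(f)>\lambda\})\lesssim\sum_{l\le nt}2^{-lp/n}|\Omega_l|\log^{t-1}(e+2^{-l}|\Omega_l|).
\]
Since $p\ge n$, we have $2^{-l}\lesssim2^{-lp/n}$ for $l\le nt$; if $p=n$, this needs no restriction on $l$. So the sum is at most
\[
C\Phi\Big(\sum_l2^{-lp/n}|\Omega_l|\Big)\lesssim\Phi\big(\lambda^{-p}\|G\|_{L^p}^p\big).
\]

For the converse, put $\varrho(s)=(s^{-1}\log^{t-1}(e+s))^{1/p}$. As in \eqref{three}, because $p>1$, the quantity $\|f\|_{p,U}$ is comparable to
\[
\sup_{V\subset U,\ 0<\nu_p(V)<\infty}\frac1{\nu_p(V)\varrho(\nu_p(V))}\int_Vm(f)\,d\nu_p.
\]
This expression is convex in $f$ and translation invariant. Hence $u=f*\varphi_\eps$ satisfies $\|u\|_{p,U}\lesssim\|f\|_{p,U}$.

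By the fundamental theorem of calculus in each variable, as $\max_i r_i\to0$,
\[
\frac{m(u)(x,r)}{r_1\cdots r_t}\to a(x):=\fint_{B(0,1)^t}\Big|\nabla'u(x)\cdot\bigotimes_iz_i\Big|\,dz\approx|\nabla'u(x)|.
\]
So if $a(x)>0$, there is $\delta\in(0,1)$ such that $m(u)(x,r)>\lambda$ whenever all $r_i\le\delta$ and $2\lambda<a(x)r_1\cdots r_t<4\lambda$. As $\lambda\to0$, the measure $\prod dr_i/r_i^{p+1}$ of this set of $r$ is asymptotic to $c\,a(x)^p\lambda^{-p}\log^{t-1}(1/\lambda)$, with $c>0$ independent of $\delta$. By Fatou's lemma,
\[
\|\nabla'u\|_{L^p}^p\lesssim\liminf_{\lambda\to0}\frac{\lambda^p\,\nu_p(U\cap\{m(u)>\lambda\})}{\log^{t-1}(1/\lambda)}\lesssim\|f\|_{p,U}^p.
\]
Let $\eps\to0$ and use weak compactness in $L^p$.
\end{proof}

\section{Examples}\label{Examples}

For $t=1$, Frank's theorem needs neither the assumption $p\ge n$ nor a restriction on the radii. In several parameters both are necessary.

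\begin{claim}
In the setting of Section~\ref{Continuous}, let $t\ge2$, $1<p<\infty$ and $p\ne n$. There is a smooth $f$ with $\nabla'f\in L^p$ and $\nu_p(\{m(f)>\lambda\})=\infty$ for every $\lambda>0$. If $p<n$, this remains true when all the radii are restricted to be at most $1$.
\end{claim}

\begin{example}
Let $g\in C_c^\infty(X)$ agree on $B(0,2)^t$ with the product of the first coordinates of $x_1,\dots,x_t$. For $|x_i|<1$ and $r_i<1$ we have $m(g)(x,r)=c\,r_1\cdots r_t$. So for small $\lambda$, the part of $\{m(g)>\lambda\}$ in this region has $\nu_p$-measure at least $c\lambda^{-p}\log^{t-1}(1/\lambda)$.

Put $a_j=\exp(2^j)$, and define $\delta_j$ by $a_j^p\delta_j^{t(n-p)}=2^{-j}$, which is possible since $p\ne n$. Let
\[
f(x)=\sum_{j\ge1}a_j\,g\big((x-z_j)/\delta_j\big),
\]
with the points $z_j$ chosen so that the supports are disjoint and tend to infinity. Then $\|\nabla'f\|_{L^p}^p=C\sum2^{-j}<\infty$. For fixed $\lambda$ and all large $j$, the $j$-th term contributes to $\{m(f)>\lambda\}$ a set of measure at least
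\[
c\,2^{-j}\lambda^{-p}\log^{t-1}(a_j/\lambda)\gtrsim\lambda^{-p}.
\]
These sets are disjoint, so the total measure is infinite. The $j$-th set uses only radii below $\delta_j$, and $\delta_j<1$ when $p<n$.
\end{example}

We close with two cases in which the constant in \eqref{weyl} is a multiple of $\|b\|_\cW^n$.

\begin{example}
Let each $T_i$ be the Beurling transform on $\C=\R^2$, with symbol $\sigma(\xi)=\bar\xi/\xi$. Then $\int_{S^1}|F\cdot\nabla\sigma|^2=4\pi|F|^2$ for $F\in\C^2$. So for every $b$ with $\nabla_1\cdots\nabla_tb\in L^2(\C^t)$,
\[
\lim_{j\to\infty}\frac{j\,s_j(C_b)^2}{\log^{t-1}j}=\frac1{(t-1)!\,(2\pi)^t}\int_{\C^t}|\nabla_1\cdots\nabla_tb|^2.
\]
\end{example}

\begin{example}
On $\C\times\R$, let $T_1$ be the Beurling transform and $T_2$ the Hilbert transform. Here $k=1$, so there is no logarithm, and $\|C''_v\|_{\cS^2}=\pi^{-1}\|v\|_B$. For $b\in\cW$ we obtain the nonlocal formula
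\[
\lim_{j\to\infty}j\,s_j(C_b)^2=\frac1{2\pi^3}\int_\C\int_\R\int_\R\frac{|\nabla_1b(z,x)-\nabla_1b(z,y)|^2}{|x-y|^2}\,dx\,dy\,dz.
\]
\end{example}

\end{document}
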